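\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\noindent{\bf A SHORT PROOF OF THE LOCAL PRODUCT THEOREM FOR\\
BIHAMILTONIAN STRUCTURES}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}

Turiel proved that, near a regular point and under a necessary condition on
the characteristic polynomial, a bihamiltonian structure is the product of a
Kronecker structure and a symplectic one. His theorem covers holomorphic and
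real analytic structures, and $C^\infty$ structures with real eigenvalues. We
give a short proof of the whole statement. Darboux's induction, carried out
with poles, inverts the pencil near each eigenvalue by closed $2$-forms. The
polar parts of these forms yield the projector onto the symplectic factor.

\section*{Introduction}

A bihamiltonian structure on a manifold $M$, a notion that goes back to Magri
\cite{MA}, is a pair of Poisson structures $(\Lambda,\Lambda_1)$ all of whose
linear combinations are Poisson. At each point the pair splits into a Kronecker
part and a symplectic part \cite{GZ1,TH}. The local product theorem of Turiel
(theorem 7.1 of \cite{TU}, announced in \cite{TUA}) tells when, near a regular
point, such a splitting comes from a product of manifolds. With non-real
eigenvalues its $C^\infty$ version is false \cite{TUB}.

Turiel's proof passes to a quotient of $M$ carrying a Veronese flag and splits
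the flag according to its eigenvalues. It then constructs, by several nested
inductions and deformation arguments, a torsion-free extension of a partial
$(1,1)$-tensor field. The theorem has since been used by Kozlov \cite{KO}, but
we know of no other proof.

Our purpose is to prove it directly. Set $\Pi_\lambda=\lambda\Lambda_1-\Lambda$.
On a product, inverting $\Pi_\lambda$ on the symplectic factor gives closed
$2$-forms $\Theta_\lambda$, rational in $\lambda$ and zero at infinity, and
$\Pi_\lambda\Theta_\lambda$ is the projector onto that factor. Such a rational
function is the sum of its polar parts, so one may look for it near each
eigenvalue $f$ separately. There we view the pencil as a single Poisson
structure in the variables of $M$ and $\lambda$, degenerating along the
hypersurface $\lambda=f$, and we find Darboux coordinates for it. Besides linear
algebra, only the classical theorems of Frobenius and Darboux are needed. We use
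no result of \cite{TU}, nor the theory of Veronese webs, nor the classification
of compatible symplectic forms \cite{TU94}.

The ingredients have familiar ancestors. The induction is the one in
Weinstein's proof of the splitting theorem \cite{WE}. The normal forms it
produces are related to those of $b^k$-symplectic and scattering symplectic
geometry \cite{SC,GMW,LA}. Treating $\lambda$ as a coordinate belongs to the
twistor approach of Gelfand and Zakharevich \cite{GZ2}. The projector is a
variant of the Riesz projector \cite{KA}, with meromorphic generalized inverses
(compare \cite{BKL}) in place of the resolvent.

There are three sections. The first contains the Darboux theorem with poles, and
the second passes from inverses of the pencil to a product. In the third we
recall what a regular point is, state Turiel's theorem and deduce it from these
two results.

\section{A Darboux theorem with poles}

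We work in the $C^\infty$ or real analytic category ($\K=\R$) or in the
holomorphic one ($\K=\C$), and {\it differentiable} refers to the category at
hand. Everything is local, and neighbourhoods are shrunk without notice. A
bivector $\Pi$ is identified with the map $\alpha\mapsto\Pi(\alpha,\cdot)$, and
a $2$-form $\Omega$ with the map $v\mapsto\Omega(\cdot,v)$.

Let $\Pi$ be a Poisson structure on a manifold $W$ and let $D\subset W$ be a
smooth hypersurface. An {\it equation} of $D$ is a submersion $u$ with
$D=\{u=0\}$. A {\it transversal} is a germ of curve $\gamma:(\K,0)\to W$ crossing
$D$ transversally at $t=0$. For $k\ge0$ let $S_k(\gamma)$ be the space of those
$v\in T_{\gamma(0)}W$ such that
\[
\Pi\alpha(t)=t^kv+O(t^{k+1})
\]
for some differentiable field of covectors $\alpha$ along $\gamma$. These spaces
increase with $k$, and $S_0(\gamma)=\Img\Pi(\gamma(0))$. We say that $\Pi$ is
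{\it uniform of rank $2s$ along $D$} if:

\begin{itemize}
\item[(U1)] $\Pi$ has rank $2s$ off $D$;
\item[(U2)] $\dim S_k(\gamma)$ is independent of $\gamma$, and equals $2s$ for
large $k$;
\item[(U3)] $S_0(\gamma)$ is always tangent to $D$, and for each $k$ the space
$S_k(\gamma)$ is tangent to $D$ either for every $\gamma$ or for none.
\end{itemize}

A coframe $(\theta_a,\eta_a,\zeta_i)$, $a=1,\dots,s$, is a {\it Darboux coframe}
if $\Pi(\theta_a,\eta_a)=1=-\Pi(\eta_a,\theta_a)$ and $\Pi$ vanishes on all other
pairs of its elements.

\begin{proposition}\label{darboux}
Let $\Pi$ be uniform of rank $2s$ along $D$ and let $o\in D$. There are
coordinates $(x_a,y_a,c_i)$, $a=1,\dots,s$, centred at $o$, an equation $u$ of
$D$ and integers $k_a\ge0$ such that $(\theta_a,dy_a,dc_i)$ is a Darboux coframe
off $D$, where the $\theta_a$ are as follows.
\begin{itemize}
\item[\rm(I)] If all the $S_k$ are tangent to $D$, then
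$\theta_a=d(x_a/u^{k_a})$ for every $a$. In this case $u$ may be prescribed.
\item[\rm(II)] Otherwise $u=x_s$, $\theta_a=d(x_a/u^{k_a})$ for $a<s$, and
$\theta_s=du/u^{k_s}$.
\end{itemize}
\end{proposition}

\begin{proof}
If $g(o)\ne0$, replacing $u$ by $gu$ and $x_a$ by $g^{k_a}x_a$ preserves
$x_a/u^{k_a}$ and only rescales $dx_a(o)$. This accounts for the freedom of $u$
in (I).

We argue by induction on $s$. If $s=0$ then $\Pi=0$ and any coordinates will do.
Otherwise let $k$ be the least integer with $S_k\neq0$. Then $\Pi=O(t^k)$ along
every transversal, so $\Pi=u^k\Pi'$, where $u$ is any equation of $D$ and $\Pi'$
is differentiable. Moreover $S_k=\Img\Pi'$ on $D$. Define a function $x$ and,
off $D$, a closed form $\theta$ as follows.

\begin{itemize}
\item[(a)] Suppose $S_k$ is tangent to $D$. Then $\Pi'du=uZ$ for a vector field
$Z$, and $Zu=0$ by skew-symmetry. Choose $x$ with $x(o)=0$ and
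$\Pi'dx(o)\ne0$, and set $\theta=d(x/u^k)$. Then $\Pi\theta=\Pi'dx-kxZ$.
\item[(b)] Suppose it is not. Then $\Pi'du(o)\neq0$, and $k\geq1$ by (U3). Set
$x=u$ and $\theta=du/u^k$. Then $\Pi\theta=\Pi'dx$.
\end{itemize}

In both cases $X=\Pi\theta$ extends differentiably across $D$, with
$X(o)=\Pi'dx(o)\ne0$. Choose $y$ with $y(o)=0$ and $Xy=1$, and set $Y=\Pi'dy$. At
$o$ we have
\[
Xx=0,\qquad Xy=1,\qquad Yx=-1,\qquad Yy=0 .
\]
Off $D$ the fields $X=\Pi\theta$ and $u^kY=\Pi dy$ are locally hamiltonian, and
they commute because $\Pi(\theta,dy)=1$. So the plane field spanned by $X,Y$ is
involutive off $D$, and everywhere by continuity. Let $w=(w_i)$ be a full set of
independent first integrals vanishing at $o$; then $(x,y,w)$ is a coordinate
system. By the Jacobi identity $X$ and $u^kY$ annihilate the brackets
$\{w_i,w_j\}$, which are therefore functions of $w$ alone. They define a Poisson
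structure $\bar\Pi$ on the space $\bar W$ of the variables $w$. Off $D$, in the
coframe $(\theta,dy,dw)$,
\begin{equation}\label{block}
\Pi=\begin{pmatrix}0&1\\-1&0\end{pmatrix}\oplus\bar\Pi(w).
\end{equation}

In case (b) the brackets $\{w_i,w_j\}$ vanish on $D=\{x=0\}$, since $k\ge1$, and
they do not depend on $x$. Hence $\bar\Pi=0$ and $s=1$, and (II) holds with
$c=w$.

In case (a) we have $Xu=-uZx$ and $Yu=-uZy$. So $X,Y$ are tangent to $D$, and $D$
is the inverse image of a hypersurface $\bar D\subset\bar W$. Identify $\bar W$
with the slice $x=y=0$. At its points $dx=u^k\theta$, so there the matrix of
$\Pi$ in the coordinates $(x,y,w)$ is \eqref{block} with the first block
multiplied by $u^k$. For a transversal $\gamma$ lying in the slice, the spaces
$\bar S_j$ of $\bar\Pi$ thus satisfy
\[
S_j(\gamma)=\bar S_j(\gamma)=0\quad(j<k),\qquad
S_j(\gamma)=\langle\partial_x,\partial_y\rangle\oplus\bar S_j(\gamma)\quad(j\ge k).
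\]
As $\partial_x,\partial_y$ are tangent to $D$, it follows that $\bar\Pi$ is
uniform of rank $2s-2$ along $\bar D$, and falls under the same case, (I) or
(II), as $\Pi$. The induction hypothesis gives coordinates $(x_a,y_a,c_i)$,
$a=2,\dots,s$, on $\bar W$ and an equation $\bar u$ of $\bar D$, hence of $D$.
Set $k_1=k$, $y_1=y$ and $x_1=(\bar u/u)^kx$. Then $\theta=d(x_1/\bar u^{k})$,
and \eqref{block} gives the result with the equation $\bar u$.
\end{proof}

\section{The projector of a bihamiltonian structure}

Here we show that suitable inverses of the pencil near its eigenvalues are
enough to produce a product. A pair of bivectors $(\Lambda,\Lambda_1)$ on a
vector space is {\it Kronecker} if the rank of $a\Lambda+b\Lambda_1$ is the same
for all $(a,b)\in\C^2\setminus\{0\}$, and {\it symplectic} if one of these
combinations is invertible. A bihamiltonian structure is Kronecker, or
symplectic, if it is so at every point.

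\begin{lemma}\label{split}
Let $\Pi$ be a Poisson structure and $\Theta$ a closed $2$-form with
$\Theta\Pi\Theta=\Theta$. Then $E=\Pi\Theta$ is a projector whose kernel and image
are foliations. In the local product which they define, $\Pi$ is a product of
two Poisson structures, and the one along $\Img E$ is invertible.
\end{lemma}

\begin{proof}
We have $E^2=E$ and $\Ker E=\Ker\Theta$, so $\Theta$ has constant rank. By
Darboux's theorem $\Theta=\sum dz_{2i-1}\wedge dz_{2i}$ for independent functions
$z_i$. The relation $\Theta\Pi\Theta=\Theta$ now says that the matrix of brackets
$\{z_i,z_j\}$ is constant and invertible. Hence the fields $\Pi dz_i$ commute and
form a basis of $\Img E$. Complete $z$ to coordinates $(w,z)$ by first integrals
of these fields. Then $\{z_i,w_j\}=0$, and by the Jacobi identity $\{w_i,w_j\}$
depends on $w$ alone.
\end{proof}

Let $(\Lambda,\Lambda_1)$ be a bihamiltonian structure near $p\in M$, let
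$\Pi_\lambda=\lambda\Lambda_1-\Lambda$, and let $f$ be a function on $M$. A {\it
closed resolvent at $f$} is a family of $2$-forms $\Omega_\lambda(q)$ on $M$,
defined for $(q,\lambda)$ near $(p,f(p))$ with $\lambda\neq f(q)$, such that:

\begin{itemize}
\item[(R1)] $d\Omega_\lambda=0$ for each fixed $\lambda$;
\item[(R2)] $\Pi_\lambda\Omega_\lambda\Pi_\lambda=\Pi_\lambda$ and
$\Omega_\lambda\Pi_\lambda\Omega_\lambda=\Omega_\lambda$;
\item[(R3)] $\Pi_\lambda\Omega_\lambda$ and, for some $n$,
$(\lambda-f)^n\Omega_\lambda$ extend across $\lambda=f$, differentiably in
$(q,\lambda)$.
\end{itemize}

In the real analytic category we also allow complex valued $f$ with
$f(p)\notin\R$. A closed resolvent at $f$ then means one for the holomorphic
extension of $(\Lambda,\Lambda_1)$ to a complexification $M_\C$ of $M$. Its
conjugate $\overline{\Omega_{\bar\lambda}(\bar q)}$ is a closed resolvent at
$\bar f$.

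\begin{proposition}\label{projector}
Let $f_1,\dots,f_\nu$ be functions with distinct values at $p$, the non-real ones
(in the real analytic category) occurring in conjugate pairs. Suppose that, for
each $q$, the bivectors $\Lambda_1(q)$ and $\Pi_\lambda(q)$,
$\lambda\in\C\setminus\{f_1(q),\dots,f_\nu(q)\}$, all have the same rank. If there
is a closed resolvent at every $f_i$, then near $p$ the structure
$(\Lambda,\Lambda_1)$ is the product of a Kronecker structure and a symplectic
one.
\end{proposition}

\begin{proof}
By Taylor's formula in $\lambda$, the resolvent at $f=f_i$ is the sum of a
differentiable family and a {\it polar part}
$\sum_{j=1}^n(\lambda-f)^{-j}\beta_j$, where the $\beta_j$ are $2$-forms on $M$.
The exterior derivative of the polar part is again a polynomial in
$(\lambda-f)^{-1}$ without constant term. By (R1) it is bounded near $\lambda=f$,
so it is zero.

Let $\Theta_\lambda$ be the sum of the polar parts at $f_1,\dots,f_\nu$. It is a
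closed $2$-form, rational in $\lambda$ and zero at $\lambda=\infty$. When $\K=\R$
we choose conjugate resolvents at conjugate functions, so that $\Theta_\lambda$
is real for real $\lambda$.

Fix a point of $M$. Near each $f_i$ we have
$\Omega_\lambda=\Theta_\lambda+H_\lambda$ with $H_\lambda$ differentiable. By (R3)
the rational function $\Pi_\lambda\Theta_\lambda$ has no finite pole, and it is
bounded at infinity. Therefore
\[
E=\Pi_\lambda\Theta_\lambda\quad\hbox{is independent of }\lambda ,
\]
and so is its transpose $E^*=\Theta_\lambda\Pi_\lambda$. The second identity of
(R2) becomes
\[
\Theta_\lambda-\Theta_\lambda E
=E^*H_\lambda+H_\lambda E+H_\lambda\Pi_\lambda H_\lambda-H_\lambda .
\]
So the rational function on the left has no finite pole either. Since it
vanishes at infinity,
\[
\Theta_\lambda=\Theta_\lambda E=\Theta_\lambda\Pi_\lambda\Theta_\lambda .
\]

Apply lemma \ref{split} to $(\Pi_\lambda,\Theta_\lambda)$ for two values
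$\lambda\in\K$ other than the $f_i(p)$. The projector $E$ is the same for both.
Hence the whole pencil is a product $\Pi'_\lambda\oplus\Pi''_\lambda$ on
$M'\times M''$, where $TM'=\Ker E$ and $TM''=\Img E$, and the second factor is
symplectic.

It remains to see that, at a fixed point, the rank of $\Pi'_\lambda$ never drops.
For $\lambda$ other than the $f_i$, infinity included, the rank of the whole
pencil is maximal, and hence so is the rank of each factor. Near $f_i$, the
restriction $\Omega'_\lambda$ of $\Omega_\lambda$ to $TM'$ has no pole, because
$\Theta_\lambda$ vanishes on $\Ker E$. By (R2),
$\Pi'_\lambda\Omega'_\lambda\Pi'_\lambda=\Pi'_\lambda$, and by continuity this also
holds at $\lambda=f_i$. Thus $\Pi'_\lambda\Omega'_\lambda$ is a projector onto
$\Img\Pi'_\lambda$ depending continuously on $\lambda$, and its rank does not drop
at $f_i$.
\end{proof}

\section{The local product theorem}

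To state the theorem we need the algebraic classification \cite{GZ1,TH}. When it
is used, real vector spaces are complexified. The {\it rank} of a pair of
bivectors $(\Lambda,\Lambda_1)$ on a vector space $V$ is the largest rank of
their linear combinations, and the pair is {\it maximal} if both $\Lambda$ and
$\Lambda_1$ attain it. For a maximal pair there is a splitting
$V=V'\oplus V''$, respected by both bivectors, such that their components
$\Lambda'',\Lambda''_1$ on $V''$ are invertible and the pair on $V'$ is a direct
sum of Kronecker blocks
\[
\Big(\sum_{i=1}^n e_i\wedge e'_i,\ \sum_{i=1}^n e_i\wedge e'_{i-1}\Big)
\quad\hbox{on}\quad\langle e_1,\dots,e_n,e'_0,\dots,e'_n\rangle,\qquad n\geq0 .
\]
With $R=\Lambda''(\Lambda''_1)^{-1}$ we get
\begin{equation}\label{model}
\Pi_\lambda=\Pi'_\lambda\oplus(\lambda-R)\Lambda_1'',
\end{equation}
where the rank of $\Pi'_\lambda$ is independent of $\lambda$.

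Following \cite{TU}, let $\A_1$ be the intersection of the images of the
$\Pi_\lambda$ of maximal rank, and let $\A_2=\Lambda_1(\Ann\A_1)$. In the model,
$\A_2$ is spanned by the vectors $e_i$ of all the blocks, it lies in
$\Img\Pi_\lambda$ for every $\lambda$, and $\A_1=\A_2\oplus V''$. We identify $V''$
with $\A=\A_1/\A_2$. On $\A$ the endomorphism $R$ is given intrinsically by
$R[\Lambda_1\alpha]=[\Lambda\alpha]$ for $\alpha\in\Ann\A_2$; it is the one denoted
by $\ell_{|\A}$ in \cite{TU}. Its characteristic polynomial
\[
\varphi=t^{2m}+\sum_{j=0}^{2m-1}h_jt^j
\]
is the {\it characteristic polynomial of the symplectic factor}.

An endomorphism of a vector bundle has {\it constant algebraic type} if its
eigenvalues are given by differentiable, possibly complex valued, functions that
are distinct at every point, and the sizes of the Jordan blocks of each
eigenvalue are constant. A point $p$ is {\it regular} for a bihamiltonian
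structure $(\Lambda,\Lambda_1)$ if the following hold near $p$.

\begin{itemize}
\item[1)] The rank of $(\Lambda,\Lambda_1)$ is constant. We then replace
$\Lambda,\Lambda_1$ by two independent linear combinations forming a maximal
pair, which has no effect on product decompositions.
\item[2)] The dimension of $\A$ is constant, so that $\A$ is a vector bundle.
\item[3)] $R$ has constant algebraic type. The image $\B$ of
$\A_1\cap\bigcap_j\Ker dh_j$ in $\A$ has constant dimension, and $R_{|\B}$ has
constant algebraic type. (The invariance of $\B$ under $R$ is seen below.)
\end{itemize}

This is Turiel's definition, read on $M$ instead of the quotient of $M$ by
$\A_2$. The sizes of the Kronecker blocks may vary from point to point.

\begin{theorem}[Turiel]\label{main}
Let $p$ be a regular point of a bihamiltonian structure $(\Lambda,\Lambda_1)$.
Suppose that the structure is holomorphic, or real analytic, or $C^\infty$ with
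all the roots of $\varphi(p)$ real. Suppose also that, for every $q$ near $p$,
\begin{equation}\label{hyp}
\dim\big\langle dh_0(q),\dots,dh_{2m-1}(q)\big\rangle
=\dim\big\langle {dh_0}_{|\A_1(q)},\dots,{dh_{2m-1}}_{|\A_1(q)}\big\rangle .
\end{equation}
Then near $p$, and in the same category, $(\Lambda,\Lambda_1)$ is the product of a
Kronecker bihamiltonian structure and a symplectic one.
\end{theorem}

The proof occupies the rest of the section. Let $2s$ be the rank of the pair and
let $f_1,\dots,f_\nu$ be the eigenvalues of $R$. When $\K=\R$, an eigenvalue that
is real at $p$ is real near $p$, since conjugation permutes the $f_i$. By
\eqref{model} and proposition \ref{projector}, it suffices to find a closed
resolvent at each eigenvalue. Fix one of them, $f$, and set $N=R-f$.

Let $W$ be a neighbourhood of $o=(p,f(p))$ in $M\times\K$. The bivector
$\Pi(q,\lambda)=\Pi_\lambda(q)$ is a Poisson structure on $W$, with
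$\Pi d\lambda=0$. Set $u=\lambda-f$ and $D=\{u=0\}$.

If $M$ is real analytic and $f$ is not real, we take $W$ in $M_\C\times\C$
instead and extend $\Pi$ and $f$ holomorphically. The hypotheses are then given
only for real $q$. This is enough, because in the next two proofs they serve only
to show that certain holomorphic functions are non-zero at $o$, or vanish for all
real $q$ and hence identically.

\begin{lemma}\label{smith}
$\Pi$ satisfies {\rm(U1)} and {\rm(U2)}. The space $S_k(\gamma)$ depends only on
$\gamma(0)$ and defines a vector bundle $S_k$ on $D$. At $(q,f(q))$, $q\in M$,
\begin{equation}\label{Sk}
S_k=\Img\Pi_f+\Ker N^k .
\end{equation}
Moreover $S_0$ is tangent to $D$, that is, $df$ vanishes on $\Img\Pi_f$.
\end{lemma}

\begin{proof}
Suppose that along a transversal $\gamma$ the matrix of $\Pi$ has the Smith form
$A\diag(t^{n_1},\dots,t^{n_{2s}},0,\dots,0)B$, with $A,B$ invertible. Then
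$S_k(\gamma)$ is spanned by the columns $A_i(0)$ with $n_i\le k$.

Consider first the transversals $\gamma_q(t)=(q,f(q)+t)$, $q\in M$, and use
\eqref{model}. The Kronecker part has constant rank, and the blocks of the other
eigenvalues are invertible, so their exponents $n_i$ are all zero. On a
nilpotent Jordan block of $N$ of size $n$, the matrix $t-N$ has exponents
$0,\dots,0,n$. This block therefore contributes its subspace $\Img N$ to $S_k$
when $k<n$, and all of itself when $k\ge n$. This proves \eqref{Sk} for
$\gamma_q$. It also shows, $p$ being regular, that the exponents
$n_1\le\dots\le n_{2s}$ along $\gamma_q$ do not depend on $q$.

Consequently all entries of the matrix of $\Pi$ are divisible by $u^{n_1}$, and
one of the quotients is non-zero at $o$. Use that entry as a pivot to clear its
row and column. By uniqueness of the Smith form over formal power series, the
remaining matrix has exponents $n_2,\dots,n_{2s}$ along every $\gamma_q$, so we
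may repeat the step. After $2s$ steps the remainder is zero, because the rank of
$\Pi$ is at most $2s$. Thus, near $o$,
\[
\Pi=A\diag(u^{n_1},\dots,u^{n_{2s}},0,\dots,0)B
\]
with $A,B$ differentiable and invertible. This gives (U1), (U2) and the
statement that the $S_k$ are vector bundles independent of the transversal.

Finally $n_{2s}\ge1$, so $D$ is exactly the set where the rank of $\Pi$ is less
than $2s$. Hamiltonian flows preserve this set, so $S_0=\Img\Pi$ is tangent to
$D$. It remains to note that $du=-df$ on $TM$.
\end{proof}

The relation $\Pi_f\,df=0$ just obtained is well known; see for instance
\cite{KO}.

\begin{lemma}\label{uniform}
$\Pi$ is uniform along $D$. If all the $S_k$ are tangent to $D$, then $f$ is
constant.
\end{lemma}

\begin{proof}
Write $\varphi=\prod(t-f_i)^{m_i}$. For fixed $t$ we have
$d\varphi/\varphi=-\sum m_i\,df_i/(t-f_i)$, so the $dh_j$ and the $df_i$ span the
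same complex space at each point. By lemma \ref{smith}, applied to $f_i$, the
form $df_i$ vanishes on $\A_2$ and on $\Img(R-f_i)$. Hence $\B$ is the common
kernel of the $df_i$ in $\A$, and it is invariant under $R$. Since
$\Ker N^k\subset\Img(R-f_i)$ whenever $f_i\neq f$, we get
\[
\Ker N^k\cap\Ker df=\Ker N^k\cap\B .
\]
By condition 3), both this space and $\Ker N^k$ have constant dimension. So $df$
vanishes on $\Ker N^k$ either at all points near $p$ or at none. In view of
\eqref{Sk}, this gives (U3).

If all the $S_k$ are tangent to $D$, then $df$ vanishes on
$\A_2+\Img N+\Ker N^k$, which is $\A_1$ for large $k$. Condition \eqref{hyp} says
that restriction to $\A_1$ is injective on the span of the $dh_j$. This span
contains $df$, so $df=0$.
\end{proof}

Now apply proposition \ref{darboux} at $o$. In case (II) set
$\tilde\theta_a=\theta_a$. In case (I) the function $f$ is constant; prescribe
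$u=\lambda-f$ and set $\tilde\theta_a=u^{-k_a}dx_a$, which differs from $\theta_a$
by a multiple of $d\lambda$. In both cases the $\tilde\theta_a$ have the same span
as the $dx_a$ off $D$. Since $\Pi d\lambda=0$, the forms
$(\tilde\theta_a,dy_a,dc_i)$ are still a Darboux coframe. Therefore
\[
\Omega=\sum_{a=1}^s\tilde\theta_a\wedge dy_a
\]
satisfies $\Pi\Omega\Pi=\Pi$ and $\Omega\Pi\Omega=\Omega$, and $\Pi\Omega$ is the
projector onto $\langle\partial_{x_a},\partial_{y_a}\rangle$ along
$\langle\partial_{c_i}\rangle$. This projector extends across $D$, and $\Omega$ has
a pole of finite order on $D$.

Let $\Omega_\lambda$ be the restriction of $\Omega$ to the slice where $\lambda$ is
constant. It is also the restriction of the closed form
$\sum\theta_a\wedge dy_a$, so (R1) holds. If $\iota$ is the inclusion of the
tangent space of the slice in $TW$, then $\Pi=\iota\Pi_\lambda\iota^*$ and
$\Omega_\lambda=\iota^*\Omega\iota$. Hence (R2) and (R3) follow from the properties
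of $\Omega$ just listed. So $\Omega_\lambda$ is a closed resolvent at $f$, and {\it
theorem \ref{main} is proved.}\qed

\bigskip

\noindent{\bf Remark.} As Turiel observed, \eqref{hyp} is necessary: on a product
the $h_j$ are functions on the symplectic factor, whose tangent spaces lie in
$\A_1$. Analyticity was used only to apply proposition \ref{darboux} on a
complexification at a non-real eigenvalue. The example of \cite{TUB} shows that
it cannot be dropped there.

\end{document}
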